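\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\ReLu}{\texttt{ReLU}}
\newcommand{\idx}[1]{\llbracket #1 \rrbracket}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Ideal mixed-integer programming formulations for groups of neurons and general piecewise linear activations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Ideal MIP formulations beyond a single ReLU}
\institute{}
\maketitle

\begin{abstract}
Anderson, Huchette, Tjandraatmadja, and Vielma gave an ideal mixed-integer programming (MIP) formulation for one rectified linear unit (ReLU) over a box. It has one binary variable and no auxiliary continuous variables, and it can be separated in time linear in the input dimension $\eta$. We extend this to any fixed number of ReLUs, arranged in any number of layers, with one binary variable per neuron. A most violated inequality of the ideal formulation can be found in $O(\eta)$ time, and a randomized variant returns a facet. The same holds for max pooling over a fixed number of affine functions, and for the convex hull of the graph without binary variables. We then turn to a single neuron with an arbitrary piecewise linear activation, where the number of pieces $k$ is not fixed. Here we 1) give the ideal formulation in closed form, 2) determine all of its facets, and 3) separate it in $O((\eta+k)\log k)$ time, with an $\Omega(\eta\log k)$ lower bound.
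\end{abstract}

\section{Introduction}

A trained feedforward network maps an input $x^0$ to an output $x^s$ through the equations
\[
  x^i_j=\sigma(w^{i,j}\cdot x^{i-1}+b^{i,j}),
\]
one for each neuron $j$ in each layer $i$. The weights $w^{i,j}$ and biases $b^{i,j}$ are known. The activation $\sigma$ is often piecewise linear, the usual choice being $\ReLu(t)=\max\{0,t\}$.

Such networks appear as constraints when one verifies the robustness of a classifier or optimizes over a learned surrogate model. In both settings a guarantee comes from a dual bound, and the quality of that bound depends on how large a part of the network can be convexified exactly. Since a neuron may have thousands of inputs, the cost of doing so must grow slowly with their number.

\subsection{MIP formulation preliminaries}

A mixed-integer programming (MIP) formulation is \emph{ideal} if its binary variables are integral at every extreme point of its linear programming (LP) relaxation. It is \emph{non-extended} if its only continuous variables are the inputs and outputs being modeled. To \emph{separate} a formulation is to decide whether a given point lies in the LP relaxation, and to return a violated valid inequality if it does not.

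Anderson, Huchette, Tjandraatmadja, and Vielma~\cite{AHTV} considered $y=\ReLu(w\cdot x+b)$ over a box in $\bbR^\eta$. They found an ideal non-extended formulation, proved that its exponentially many upper bounds on $y$ define facets, and separated it in $O(\eta)$ time. We strengthen this result in two directions.

Our main result, Theorem~\ref{thm:group}, removes the restriction to one neuron. For every fixed $n$ and every network of $n$ ReLU neurons over a box, the ideal non-extended formulation with one binary variable per neuron can be separated in $O(\eta)$ time. The proof rests on a linear-time algorithm for block-structured LPs that have both linking variables and linking constraints. The hidden constant grows very quickly with $n$, so this is a complexity result rather than a practical routine.

Our second result removes the restriction to the ReLU, and its algorithm is elementary. Theorem~\ref{thm:pwl} gives a closed-form ideal formulation for every piecewise linear activation, convex or not, continuous or not. The inequalities of~\cite{AHTV} are indexed by subsets of the inputs. In general they are indexed by the ways of assigning a slope of $\sigma$ to each input. Propositions~\ref{prop:facets}--\ref{prop:lower} identify the facets and bound the cost of separation from above and below. We report no computational experiments.

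\subsection{Relevant prior work}

The full-length version~\cite{AHMTV} of~\cite{AHTV} treats the ReLU over a product of simplices, as well as the maximum of several affine functions. For the maximum, its ideal non-extended description is an infinite family separated by subgradient methods, and its explicit formulation over a box is shown to be hereditarily sharp, a weaker property. Tjandraatmadja et al.~\cite{TAHMPV} describe the convex hull of the graph of one ReLU neuron without the binary variable, and separate it in linear time. Carrasco and Mu\~noz~\cite{CM} compute this hull for one neuron with a convex or S-shaped activation. Their activations may be smooth, a case we do not treat.

The multi-neuron relaxations of~\cite{SGPV,PRIMA} convexify a small group of neurons in the space of their pre-activations, which loses information about the inputs (see Example~\ref{ex:two}). Azuma, Kim, and Yamashita~\cite{AKY} give an exact extended description for two units that share one scalar input. To our knowledge, exact linear-time separation was not known even for two general ReLU neurons.

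The work closest to Section~\ref{sec:pwl} is that of Anh-Nguyen and Huchette~\cite{AH}. For \emph{staircase} activations, whose slopes lie in a set $\{0,s\}$, they separate the ideal formulation in $O(\eta\log\eta+k)$ time. They also use that routine as a building block for general piecewise linear activations. Their integrality result for the separation LP is the two-slope precursor of Theorem~\ref{thm:pwl}. We add a closed form for any set of slopes, the list of facets, and a running time that is linear in $\eta$ for fixed $k$, together with a lower bound.

Our tools come from several sources. We use the disjunctive formulation of Balas~\cite{Balas}, and the link between Minkowski sums and ideal formulations developed by Vielma~\cite{Vielma}. The algorithm behind Theorem~\ref{thm:group} is built on Megiddo's multidimensional search~\cite{Megiddo}. That technique has been applied to LPs that decompose once a few \emph{constraints} are removed~\cite{Zemel,MT,CEHRW}. Our LPs have linking \emph{variables} as well. We therefore run the search on a monotone operator, obtained by the classical regularization of a linear complementarity problem~\cite{CPS}.

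\subsection{Starting assumptions and notation}

Write $\idx{n}=\{1,\dots,n\}$, $t^+=\max\{0,t\}$, and $u(I)=\sum_{i\in I}u_i$. Let $\Delta^K=\{\mu\in\bbR^K_{\ge0} : \sum_j\mu_j=1\}$, and let $\mathbf 1_I$ be the indicator vector of $I$. For a nonempty polytope $F$, $\lin(F)$ is the linear space parallel to its affine hull $\aff(F)$.

The input domain is a bounded box with nonempty interior, which we rescale as convenient. Running times count arithmetic operations and comparisons of real numbers. A randomized algorithm may also draw uniform numbers from $[0,1]$.

\section{Groups of neurons}\label{sec:group}

A \emph{piecewise affine unit} of type $(K,r,q)$ consists of regions and affine maps
\[
  D_j=\{x\in[0,1]^\eta : A^jx\le b^j\},\qquad F_j(x)=G^jx+g^j\in\bbR^q\qquad(j\in\idx K),
\]
where each $A^j$ has $r$ rows and the regions cover $[0,1]^\eta$. We study the sets
\[
  S=\bigcup_{j\in\idx K}\{(x,F_j(x)) : x\in D_j\}\qquad\text{and}\qquad P=\Conv(S).
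\]

A network with $n$ ReLU neurons, of any depth, is a unit of type $(2^n,n,2n)$. Indeed, fixing an activation pattern $z\in\{0,1\}^n$ makes all pre-activations, and the vector $y$ of all neuron outputs, affine in $x$. Let $D_z$ be the region where the pre-activations have the (weak) signs prescribed by $z$, and let $F_z(x)=(y,z)$. For fixed $n$ these data can be computed in $O(\eta)$ time. The extreme points of $P$ lie in $S$, and the face of $P$ on which $z$ equals a given binary vector is the graph of $F_z$ over $D_z$. Hence
\begin{equation}\label{eqn:network}
  (x,y,z)\in P,\qquad z\in\{0,1\}^n
\end{equation}
is an ideal non-extended formulation for the network. For $n=1$ it is the formulation of~\cite{AHTV}.

If we take $F_z(x)=y$ instead, then $P$ is the convex hull of the graph. The maximum of $K$ affine functions is also a unit, with $r=K-1$.

\subsection{Existing formulations}

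Already for two neurons, $P$ is not obtained by combining ideal single-neuron formulations with an exact hull in the space of pre-activations.

\begin{example}\label{ex:two}
Let $y_1=\ReLu(x_1+x_2)$ and $y_2=\ReLu(x_1+x_3)$ over $[-1,1]\times[0,1]^2$. Take $\hat x=0$ and $\hat y=\hat z=(\frac12,0)$. This point satisfies the relaxation of the ideal formulation for the first neuron: average the inputs $(\pm1,0,0)$. It is exactly feasible for the second neuron.

Its image also lies in the convex hull of all attainable triples (pre-activations, $y$, $z$). To see this, average the inputs $(0,1,0)$ and $(-1,0,1)$, whose pre-activations are $(1,0)$ and $(-1,0)$, taking $z_2=0$ for both. Yet the point violates $y_1\le y_2+x_2$, which is valid because $\ReLu(x_1+x_2)\le\ReLu(x_1)+x_2$ and $\ReLu(x_1)\le y_2$.
\end{example}

\subsection{An ideal extended formulation}

Following Balas~\cite{Balas}, $(x,v)\in P$ if and only if there are $x^1,\dots,x^K$ and $\mu$ with
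\begin{subequations}\label{eqn:ext}
\begin{gather}
  x=\sum_j x^j,\qquad 0\le x^j\le\mu_j\mathbf 1\quad\forall j\in\idx K,\label{eqn:ext-1}\\
  v=\sum_j(G^jx^j+\mu_jg^j),\qquad A^jx^j\le\mu_jb^j\quad\forall j\in\idx K,\label{eqn:ext-2}\\
  \mu\in\Delta^K.\label{eqn:ext-3}
\end{gather}
\end{subequations}
Requiring $\mu$ to be binary gives an ideal formulation for $S$, at the price of $K$ copies of the input.

\subsection{Ideal non-extended formulations}

We first eliminate the copies and keep $\mu$. For $\gamma\in\bbR^q$ and $\lambda=(\lambda^1,\dots,\lambda^K)\in\bbR^{Kr}_{\ge0}$, put
\[
  \kappa^j=(G^j)^\top\gamma-(A^j)^\top\lambda^j\in\bbR^\eta .
\]
The hyperplanes $\gamma_s=0$ and $\kappa^j_i=\kappa^{j'}_i$ (ignoring trivial equations) cut $\bbR^q\times\bbR^{Kr}_{\ge0}$ into pointed cones. Let $\Lambda$ contain one generator for each extreme ray of these cones. For a fixed type, $|\Lambda|=O(\eta^{q+Kr-1})$.

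\begin{proposition}\label{prop:explicit}
An ideal formulation for $S$ is given by $x\in[0,1]^\eta$, $\mu\in\Delta^K\cap\{0,1\}^K$, and
\begin{equation}\label{eqn:explicit}
  \gamma\cdot v\le\sum_{i=1}^\eta\kappa^{\pi(i)}_ix_i+\sum_{j=1}^K\Big(\gamma\cdot g^j+\lambda^j\cdot b^j+\sum_{i=1}^\eta\big(\kappa^j_i-\kappa^{\pi(i)}_i\big)^+\Big)\mu_j
\end{equation}
for all $(\gamma,\lambda)\in\Lambda$ and all maps $\pi:\idx\eta\to\idx K$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:explicit}.\qed
\end{proof}

For a maximum of affine functions, the choice $\gamma=1$, $\lambda=0$ in \eqref{eqn:explicit} gives the upper bounds of the sharp formulation in~\cite{AHMTV}.

Applied to a network, Proposition~\ref{prop:explicit} uses a binary variable for each of the $2^n$ patterns. Formulation \eqref{eqn:network} uses only $n$. It is harder to separate, because $\mu$ is no longer part of the given point and must be searched for. This can still be done in linear time.

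\begin{theorem}\label{thm:group}
Fix $K$, $r$, and $q$. Take a unit of type $(K,r,q)$ and a point $(\hat x,\hat v)\in[0,1]^\eta\times\bbR^q$.
\begin{enumerate}
\item[(a)] A deterministic algorithm decides in $O(\eta)$ time whether $(\hat x,\hat v)\in P$. If not, it returns an inequality that is most violated among all inequalities $\alpha\cdot x+\gamma\cdot v\le\beta$ valid for $P$ with $\|\gamma\|_\infty\le1$.
\item[(b)] Suppose that $(\hat x,\hat v)\notin P$ and that every $D_j$ has nonempty interior. A randomized algorithm returns a violated valid inequality in $O(\eta)$ time. With probability one, this inequality defines a facet of $P$ if $(\hat x,\hat v)\in\aff(P)$, and holds with equality on all of $P$ otherwise.
\end{enumerate}
In particular, for a network with a fixed number of ReLU neurons, both the ideal formulation \eqref{eqn:network} and the convex hull of the graph can be separated in $O(\eta)$ time.
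\end{theorem}
\begin{proof}
See Appendix~\ref{app:group}.\qed
\end{proof}

The hypothesis in (b) plays the role of strict activity in~\cite{AHTV}. Regions with empty interior can be deleted beforehand. The remaining regions are closed and have dense union, so they still cover the box and describe the same network.

Some restriction on $n$ is needed. Maximizing $\sum_{ii'\in E}|x_i-x_{i'}|$ over $[0,1]^\eta$ is the maximum cut problem for the edge set $E$, and this objective is a sum of $2|E|$ ReLUs. By the equivalence of separation and optimization~\cite{GLS}, no separation algorithm runs in time polynomial in the encoding length of an arbitrary network unless $\mathrm{P}=\mathrm{NP}$.

\section{The piecewise linear neuron}\label{sec:pwl}

We now consider one neuron $y=\sigma(w\cdot x+b)$ over a box $[L,U]$, where $\sigma$ has any number $k\ge2$ of pieces. Inputs with $w_i=0$ contribute only their bounds, so we omit them. Put $u_i=w_i(x_i-L_i)$ if $w_i>0$ and $u_i=w_i(x_i-U_i)$ if $w_i<0$. Then $u$ ranges over the box $[0,c]$, where $c_i=|w_i|(U_i-L_i)>0$. Let $N=\idx\eta$. After translating the argument of $\sigma$, the neuron becomes $y=\sigma(u(N))$.

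Let $0=h_0<h_1<\dots<h_k=c(N)$ be the breakpoints, and let $\sigma$ equal $\sigma_j(t)=a_jt+d_j$ on $H_j=[h_{j-1},h_j]$. At a jump, both one-sided values are allowed. Set
\begin{gather*}
  D_j=\{u\in[0,c] : u(N)\in H_j\},\qquad \Gamma_j=\{(u,\sigma_j(u(N))) : u\in D_j\},\\
  P_\sigma=\Conv\Big(\bigcup_{j\in\idx k}\Gamma_j\times\{\mathbf e^j\}\Big).
\end{gather*}

\subsection{An ideal non-extended formulation}

Let $\cA=\{s_1<\dots<s_m\}$ be the set of distinct slopes $a_j$, and let $\delta_\ell=s_{\ell+1}-s_\ell$. For $\theta\in\cA^\eta$, define $E_\ell=\{i : \theta_i\le s_\ell\}$ and $\tau_\ell=c(E_\ell)$, with $\tau_0=0$. Put
\begin{equation}\label{eqn:beta}
  \beta_j(\theta)=d_j+\sum_{\ell:\,s_\ell<a_j}\delta_\ell\min\{\tau_\ell,h_j\}-\sum_{\ell:\,s_\ell\ge a_j}\delta_\ell\,(h_{j-1}-\tau_\ell)^+,
\end{equation}
where $\ell$ ranges over $\idx{m-1}$. Let $\bar\beta_j$ be the same quantity for the activation $-\sigma$.

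\begin{theorem}\label{thm:pwl}
The polytope $P_\sigma$ is the set of points $(u,y,z)$ with
\begin{subequations}\label{eqn:pwl}
\begin{align}
  y&\le\theta\cdot u+\sum_j\beta_j(\theta)z_j&&\forall\theta\in\cA^\eta\label{eqn:pwl-1}\\
  -y&\le\theta\cdot u+\sum_j\bar\beta_j(\theta)z_j&&\forall\theta\in(-\cA)^\eta\label{eqn:pwl-2}\\
  u(I)&\le\sum_j\min\{c(I),h_j\}\,z_j&&\forall I\subseteq N\label{eqn:pwl-3}\\
  u(I)&\ge\sum_j\big(h_{j-1}-c(N\setminus I)\big)^+z_j&&\forall I\subseteq N\label{eqn:pwl-4}\\
  z&\in\Delta^k.
\end{align}
\end{subequations}
Together with $z\in\{0,1\}^k$, this is an ideal formulation for the neuron.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:pwl}.\qed
\end{proof}

For the ReLU we have $\cA=\{0,1\}$. With $\theta=\mathbf 1_I$, inequality \eqref{eqn:pwl-1} reads $y\le u(I)+(c(N\setminus I)-h_1)z_2$. This is the family of~\cite[Proposition~1]{AHTV} in the variables $u$.

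In general some inequalities in \eqref{eqn:pwl} are redundant, and we can say exactly which. We say that $\sigma$ \emph{takes the slope $s$ in} an interval if some $H_j$ with $a_j=s$ meets the interval in a set of positive length.

\begin{proposition}\label{prop:facets}
Suppose that $m\ge2$, and let $I\neq\emptyset$.
\begin{enumerate}
\item[(a)] Inequality \eqref{eqn:pwl-1} is facet-defining if and only if $\sigma$ takes the slope $s_\ell$ in $[\tau_{\ell-1},\tau_\ell]$ for every value $s_\ell$ that occurs in $\theta$. The same test, applied to $-\sigma$, holds for \eqref{eqn:pwl-2}.
\item[(b)] Inequality \eqref{eqn:pwl-3} is facet-defining if and only if $\sigma$ takes two distinct slopes in $[c(I),c(N)]$, and either $|I|=1$ or $h_1<c(I)$.
\item[(c)] Inequality \eqref{eqn:pwl-4} is facet-defining if and only if $\sigma$ takes two distinct slopes in $[0,c(N\setminus I)]$, and either $|I|=1$ or $h_{k-1}>c(N\setminus I)$.
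\item[(d)] The inequality $z_j\ge0$ is facet-defining if and only if the pieces other than $j$ have at least two distinct slopes.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:facets}.\qed
\end{proof}

For the ReLU every inequality \eqref{eqn:pwl-1} passes the test in (a), which recovers~\cite[Proposition~2]{AHTV}. If $\sigma$ takes every slope in every subinterval of length $\min_ic_i$, then all $2m^\eta$ inequalities \eqref{eqn:pwl-1}--\eqref{eqn:pwl-2} are needed.

\subsection{Separation}

Take a point $(\hat u,\hat y,\hat z)\in[0,c]\times\bbR\times\Delta^k$. For $p\in\{0,\dots,k\}$ and $\ell\in\{0,\dots,m\}$, with $s_0=-\infty$, define
\begin{gather*}
  Z_p=\sum_{j>p}\hat z_j,\qquad I_p=\{i : \hat u_i>c_iZ_p\},\qquad \rho_p=\hat u(I_p)-c(I_p)Z_p,\\
  e_{j\ell}=\begin{cases}h_j&\text{if }a_j>s_\ell\\ h_{j-1}&\text{otherwise,}\end{cases}\qquad\quad V(\ell,p)=\sum_{j\le p}\hat z_je_{j\ell}-\rho_p.
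\end{gather*}
Let $p_\ell$ be the largest minimizer of $V(\ell,\cdot)$.

\begin{proposition}\label{prop:sep}
The sets $I_{p_1}\subseteq\dots\subseteq I_{p_{m-1}}$ are nested, and the vector $\theta\in\cA^\eta$ with $E_\ell=I_{p_\ell}$ for $\ell\in\idx{m-1}$ maximizes the violation in \eqref{eqn:pwl-1}. The sets $I_{p_0}$ and $N\setminus I_{p_m}$ maximize the violation in \eqref{eqn:pwl-3} and \eqref{eqn:pwl-4}, respectively. A most violated inequality of each family in \eqref{eqn:pwl} can be computed in $O(\eta\log k+k\log(m+1))$ time.
\end{proposition}
\begin{proof}
Let $\Psi_\ell(E)=\sum_j\hat z_j\min\{c(E),e_{j\ell}\}-\hat u(E)$. We have
\[
  \theta\cdot\hat u=s_m\hat u(N)-\sum_{\ell=1}^{m-1}\delta_\ell\hat u(E_\ell)\qquad\text{and}\qquad -(h-\tau)^+=\min\{\tau,h\}-h .
\]
So, up to constants that do not depend on $\theta$ or $I$, the slacks of \eqref{eqn:pwl-1}, \eqref{eqn:pwl-3}, and \eqref{eqn:pwl-4} are $\sum_{\ell=1}^{m-1}\delta_\ell\Psi_\ell(E_\ell)$, $\Psi_0(I)$, and $\Psi_m(N\setminus I)$.

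Since $e_{j\ell}$ is nondecreasing in $j$,
\[
  \Psi_\ell(E)=\min_p\Big(\sum_{j\le p}\hat z_je_{j\ell}+Z_p\,c(E)-\hat u(E)\Big).
\]
For fixed $p$, the expression in parentheses is minimized by $E=I_p$, with value $V(\ell,p)$. Hence $I_{p_\ell}$ minimizes $\Psi_\ell$. The increment
\[
  V(\ell,p)-V(\ell,p-1)=\hat z_pe_{p\ell}-\rho_p+\rho_{p-1}
\]
is nonincreasing in $\ell$, so $p_\ell$ is nondecreasing in $\ell$. As $I_p$ grows with $p$, the minimizers are nested and come from a single $\theta$.

For the running time, sort the slopes in $O(k\log(m+1))$ time with a balanced search tree. Locate each $\hat u_i/c_i$ among the $Z_p$ by binary search, and obtain all $\rho_p$ from prefix sums. Find $p_\ell$ for the middle value of $\ell$ by summing increments. Then recurse on the smaller values of $\ell$ with $p\le p_\ell$, and on the larger ones with $p\ge p_\ell$. Each of the $O(\log(m+1))$ levels costs $O(k)$. Finally, by \eqref{eqn:beta-max} in the appendix, each $\beta_j(\theta)$ costs one binary search among the $\tau_\ell$. Family \eqref{eqn:pwl-2} is handled by passing to $-\sigma$.\qed
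\end{proof}

For fixed $k$ the running time is $O(\eta)$. If $k>\eta$, one can instead sort the ratios $\hat u_i/c_i$ and merge them with the $Z_p$, which replaces $\eta\log k$ by $\eta\log\eta$. The factor $\log k$ cannot be avoided in general.

\begin{proposition}\label{prop:lower}
Suppose that $k$ divides $\eta$, that $c=\mathbf 1$, and that $h_j=j\eta/k$ for all $j$. For every $\sigma$ with these breakpoints, any algebraic computation tree that decides membership in $P_\sigma$ has depth $\Omega(\eta\log k)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.\qed
\end{proof}

\subsection{Ordered and one-hot inputs}

The formulation remains ideal over some domains that are not boxes.

\begin{proposition}\label{prop:order}
Restrict the input domain by any set of constraints of the form $u_i/c_i\ge u_{i'}/c_{i'}$. Adding these constraints to \eqref{eqn:pwl}, with $z\in\{0,1\}^k$, gives an ideal formulation over the restricted domain.
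\end{proposition}
\begin{proof}
Take $(u,y,z)\in P_\sigma$ satisfying the added constraints. Write $u=\sum_jz_ju^j$ and $y=\sum_jz_j\sigma_j(u^j(N))$ with $u^j\in D_j$, summing over the $j$ with $z_j>0$. It suffices to choose the $u^j$ so that they satisfy the added constraints too.

Among the decompositions with the same totals $u^j(N)$, choose one that minimizes $\sum_{i,j}z_j(u^j_i)^2/c_i$. The constraints of this convex program are linear. So there are Lagrange multipliers $\alpha_i$ and $\lambda_j$ such that $u^j_i/c_i$ is the point of $[0,1]$ nearest to $\alpha_i+\lambda_j$. Consider an added constraint for the pair $(i,i')$. If $\alpha_i\ge\alpha_{i'}$, every $u^j$ satisfies it. Otherwise $u^j_i/c_i\le u^j_{i'}/c_{i'}$ for all $j$, while the weighted average $u$ satisfies the reverse inequality. This forces equality for all $j$.\qed
\end{proof}

This covers products of simplices, which~\cite{AHMTV} treats for the ReLU. In each simplex, merge coordinates of equal weight and sort the weights as $w_0<\dots<w_t$. The tail sums $\xi_s=\sum_{s'\ge s}x_{s'}$ range over $1\ge\xi_1\ge\dots\ge\xi_t\ge0$, and they enter the neuron with the positive weights $w_s-w_{s-1}$.

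\appendix
\section{Deferred proofs}

\subsection{Proof of Proposition~\ref{prop:explicit}}\label{app:explicit}
\begin{proof}
We show that the LP relaxation is the projection of \eqref{eqn:ext} onto $(x,v,\mu)$. Fix $x\in[0,1]^\eta$ and $\mu\in\Delta^K$, and let $X$ be the polytope of all $(x^1,\dots,x^K)$ satisfying \eqref{eqn:ext-1}. It is nonempty, as it contains the point with $x^j=\mu_jx$. By Farkas' lemma, some point of $X$ satisfies \eqref{eqn:ext-2} if and only if
\begin{equation}\label{eqn:farkas}
  \gamma\cdot v\le\sum_j(\gamma\cdot g^j+\lambda^j\cdot b^j)\mu_j+\max_X\sum_j\kappa^j\cdot x^j\qquad\forall\gamma,\ \forall\lambda\ge0.
\end{equation}
The maximum splits into one fractional knapsack problem for each input $i$, and the greedy solution of that problem depends only on the order of $\kappa_i^1,\dots,\kappa^K_i$. Both sides of \eqref{eqn:farkas} are therefore linear in $(\gamma,\lambda)$ on each of the cones defining $\Lambda$. So it suffices to impose \eqref{eqn:farkas} on $\Lambda$.

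By duality, knapsack problem $i$ has the value
\[
  \min_{\alpha\in\bbR}\Big(\alpha x_i+\sum_j(\kappa^j_i-\alpha)^+\mu_j\Big),
\]
and the minimum is attained at a breakpoint $\alpha=\kappa^{\pi(i)}_i$. Thus \eqref{eqn:farkas} holds for a given $(\gamma,\lambda)$ exactly when \eqref{eqn:explicit} holds for all $\pi$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}\label{app:group}

The first lemma is Megiddo's multidimensional search~\cite{Megiddo}. We recall his argument because we need the last assertion.

\begin{lemma}[Megiddo]\label{lem:search}
For each $d$ there are constants $C$ and $\varrho\in(0,1)$ with the following property. Suppose we are given $n$ affine functions on $\bbR^d$, and an oracle for the sign of any affine function at a hidden point. Then $C$ oracle calls and $O(n)$ further operations determine the signs of at least $\varrho n$ of the given functions at that point. Every number computed is obtained from a bounded number of the given coefficients by a bounded number of field operations.
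\end{lemma}
\begin{proof}
For $d=1$, constant functions need no query, and one query at the median root resolves half of the others. Let $d\ge2$. If at least half of the functions do not involve the variable $p_1$, apply induction to them. Otherwise, scale those that do to the form $p_1+a_ip_2+\cdots$. If there is only one, query it.

Let $a$ be the median of the $a_i$, found in linear time, and use $p_1+ap_2$ as the new first variable. Pair the functions, leaving at most one unpaired, so that in each pair $(f,f')$ the coefficient of $p_2$ is nonnegative in $f$ and nonpositive in $f'$. Then $\varphi=f-f'$ does not involve the first variable, and some combination $\chi=tf+(1-t)f'$ with $t\in[0,1]$ does not involve the second. Since $f=\chi+(1-t)\varphi$ and $f'=\chi-t\varphi$, the signs of $\varphi$ and $\chi$ determine the sign of $f$ or of $f'$. Apply induction to all the $\varphi$, and then to the $\chi$ of the pairs whose $\varphi$ was resolved. The recursion has depth at most $d$, which gives the last assertion.\qed
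\end{proof}

\begin{lemma}\label{lem:lp}
Fix $d$. Take an LP $\max\{\bar c\cdot\xi : B\xi\le\bar b,\ \xi\ge0\}$ that has an optimal solution. Suppose that its rows and its columns are each divided into groups $0,1,\dots,\eta$ of size at most $d$, that $B_{ii'}=0$ for distinct $i,i'\ge1$, and that $B_{11}=\dots=B_{\eta\eta}$. Then optimal primal and dual solutions can be found in $O(\eta)$ time.
\end{lemma}
\begin{proof}
\emph{Step 1: Regularization.} Put
\[
  M=\begin{pmatrix}0&B^\top\\-B&0\end{pmatrix},\qquad \bar s=\begin{pmatrix}-\bar c\\ \bar b\end{pmatrix},
\]
and for $\varepsilon\ge0$ consider the system
\begin{equation}\label{eqn:lcp}
  \zeta\ge0,\qquad s=(M+\varepsilon I)\zeta+\bar s\ge0,\qquad \zeta\cdot s=0.
\end{equation}
For $\varepsilon=0$ its solutions are the optimal primal-dual pairs. Let $\zeta^*$ be one of them, with slack $s^*$. For $\varepsilon>0$ the matrix $M+\varepsilon I$ is positive definite, because $M$ is skew-symmetric. A linear complementarity problem with a positive definite, not necessarily symmetric, matrix has exactly one solution~\cite[Theorem~3.1.6]{CPS}. Call it $\zeta=\zeta(\varepsilon)$. Then
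\[
  0\ge(\zeta-\zeta^*)\cdot(s-s^*)=\varepsilon\,(\zeta-\zeta^*)\cdot\zeta,
\]
so $\|\zeta(\varepsilon)\|\le\|\zeta^*\|$. In Steps 2--4 we compute $\zeta(\varepsilon)$ for a fixed $\varepsilon>0$. In Step~5 we pass to the limit.

\emph{Step 2: Eliminating the blocks.} Let $\zeta^i$ collect the primal and dual variables of group $i$, and write $p=\zeta^0$. Each of these vectors has dimension at most $2d$. For any $p$, of any sign, and any $i\ge1$, the conditions of \eqref{eqn:lcp} for group $i$ are
\[
  \zeta^i\ge0,\qquad s^i=(M_{11}+\varepsilon I)\zeta^i+M_{i0}p+\bar s^i\ge0,\qquad\zeta^i\cdot s^i=0 .
\]
They have a unique solution $\zeta^i(p)$. Put $T_i(p)=M_{0i}\zeta^i(p)$.

For a subset $J$ of the coordinates of group $i$, setting $s^i$ to zero on $J$ and $\zeta^i$ to zero off $J$ determines $\zeta^i$ and $s^i$ as affine functions of $p$. Call the resulting affine map $p\mapsto M_{0i}\zeta^i$ a \emph{piece} of $T_i$. Call the coordinates of these $\zeta^i$ and $s^i$, over all $J$, the \emph{test functions} of block $i$. Their number $\nu$ is bounded in terms of $d$. At every $p$, some $J$ has all of its test functions nonnegative, and the piece of any such $J$ agrees with $T_i$ at $p$.

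Let $\Delta$ denote the difference between values at two points $p$ and $p'$. For the true solutions $\Delta\zeta^i\cdot\Delta s^i\le0$, and for a fixed $J$ this product is zero. Since $M_{11}$ is skew-symmetric and $M_{0i}=-M_{i0}^\top$, in both cases
\[
  \Delta p\cdot M_{0i}\Delta\zeta^i\ge\varepsilon\|\Delta\zeta^i\|^2 .
\]
Hence $T_i$ is Lipschitz, and $T_i$ and each of its pieces are \emph{monotone} on the whole space: $\Delta p\cdot\Delta T_i\ge0$.

Call $T$ an \emph{$n$-term map} if
\[
  T(p)=\varepsilon p+T_0(p)+\sum_{i\in I}T_i(p),
\]
where $|I|\le n$ and $T_0$ is affine and monotone. Such a map is Lipschitz and satisfies
\begin{equation}\label{eqn:strong}
  \Delta p\cdot\Delta T\ge\varepsilon\|\Delta p\|^2 .
\end{equation}
Every affine subspace $V$ therefore contains exactly one point $p_V$ at which $T$ is orthogonal to all directions of $V$. Indeed, $p_V$ is the fixed point of $p\mapsto\operatorname{proj}_V(p-tT(p))$, which is a contraction for small $t>0$.

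Take $I=\idx\eta$ and $T_0(p)=M_{00}p+\bar s^0$. Then \eqref{eqn:lcp} reduces to $p\ge0$, $T(p)\ge0$, and $p\cdot T(p)=0$. Its solution is $p_V$ for one of the at most $2^{2d}$ coordinate subspaces $V$, and each candidate can be checked in $O(\eta)$ time. So it suffices to compute $p_V$ in $O(n+1)$ time for every $n$-term map and every affine subspace $V$. We use induction on $\dim V$. If $\dim V=0$ there is nothing to do. If $n=0$ we solve a linear system of bounded size.

\emph{Step 3: A sign oracle for $p_V$.} Let $f$ be an affine function. If it is constant on $V$, its sign at $p_V$ is known. Otherwise let $H=\{p\in V : f(p)=0\}$, and compute $p_H$ by induction. Choose a direction $e$ of $V$ along which $f$ has slope one. Then $p_V-p_H$ is $f(p_V)e$ plus a direction of $H$, so \eqref{eqn:strong} gives
\[
  -f(p_V)\,\big(T(p_H)\cdot e\big)\ge\varepsilon\|p_V-p_H\|^2 .
\]
If $T(p_H)\cdot e=0$, then $p_V=p_H$ and $f(p_V)=0$. Otherwise $p_V\ne p_H$, and $f(p_V)$ has the sign opposite to that of $T(p_H)\cdot e$. One oracle call thus costs one problem of lower dimension and $O(n)$ further operations.

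\emph{Step 4: Pruning.} Apply Lemma~\ref{lem:search}, with hidden point $p_V$, to the first test function of every block. Apply it again to the second test function of the blocks just resolved, and so on. After at most $\nu C$ oracle calls, we know the signs at $p_V$ of all test functions for at least a $\varrho^\nu$ fraction of the blocks.

For each of these blocks, replace $T_i$ by a piece that agrees with it at $p_V$, and absorb that piece into $T_0$. Pieces are monotone, so the result is a $\lfloor(1-\varrho^\nu)n\rfloor$-term map. It has the same value at $p_V$, so by uniqueness it defines the same point $p_V$. The running time $t_a(n)$ for $\dim V=a$ therefore satisfies
\[
  t_a(n)\le t_a\big(\lfloor(1-\varrho^\nu)n\rfloor\big)+\nu C\,t_{a-1}(n)+O(n),
\]
which gives $t_a(n)=O(n+1)$.

\emph{Step 5: Removing $\varepsilon$.} Run the algorithm with $\varepsilon$ as a symbol. Answer each comparison as it would be answered for all sufficiently small $\varepsilon>0$, by inspecting lowest-order coefficients. We claim that all numbers that occur are rational functions of $\varepsilon$ of bounded degree, so that each operation still costs $O(1)$.

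Let $\Pi(\varepsilon)$ be the product of all principal minors of $M_{11}+\varepsilon I$. It is the same for all blocks. Every coefficient of a test function or a piece is a polynomial of bounded degree divided by $\Pi(\varepsilon)$. This form is preserved under sums of any length, so it also holds for the coefficients of every $T_0$ that arises. We evaluate $T(p)$ by selecting a piece for each block, adding these affine maps, and only then substituting $p$.

Every other number comes from boundedly many numbers of this form by boundedly many field operations. For the queries, this is the last assertion of Lemma~\ref{lem:search}. Each subspace $V$ is a coordinate subspace cut by at most $2d$ queried hyperplanes. Each $p_V$ is finally obtained from a linear system given by $V$ and some $T_0$. This proves the claim.

The run makes finitely many comparisons, so it returns rational functions that equal $\zeta(\varepsilon)$ for all small $\varepsilon>0$. By Step~1 they are bounded near zero. Their limits therefore exist, and can be read off in $O(\eta)$ time. By continuity, the limit solves \eqref{eqn:lcp} with $\varepsilon=0$.\qed
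\end{proof}

\begin{proof}[of Theorem~\ref{thm:group}]
(a) For $x\in[0,1]^\eta$ and $v\in\bbR^q$, let
\[
  \phi(x,v)=\min\{\|v-v'\|_1 : (x,v')\in P\}.
\]
This is finite because the regions cover the box, and it vanishes exactly on $P$. Using \eqref{eqn:ext} and $2q$ nonnegative error variables, $\phi(x,v)$ is the value of an LP in which $(x,v)$ appears only on the right-hand side. Write each equation as two inequalities. Let group $i$ consist of the variables $x^1_i,\dots,x^K_i$ and the rows of \eqref{eqn:ext-1} for coordinate $i$. Let group $0$ consist of $\mu$, the error variables, and the rows from \eqref{eqn:ext-2}--\eqref{eqn:ext-3}. Then Lemma~\ref{lem:lp} applies, and it computes $\phi(\hat x,\hat v)$.

An optimal dual solution gives an affine function $f(x,v)=\alpha\cdot x+\gamma\cdot v-\beta$ with $f\le\phi$, and with equality at $(\hat x,\hat v)$. So $f\le0$ is valid for $P$ and is violated by $\phi(\hat x,\hat v)$. Since $\phi(\hat x,\cdot)$ is $1$-Lipschitz in the $\ell_1$ norm, $\|\gamma\|_\infty\le1$. Any valid inequality with $\|\gamma\|_\infty\le1$ holds at the point $(\hat x,v')$ attaining $\phi(\hat x,\hat v)$, so its violation is at most $\phi(\hat x,\hat v)$.

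(b) Write $\hat p=(\hat x,\hat v)$. We first find a cube inside each $D_j$. To do so, maximize $\rho\ge0$ subject to $\rho\le x_i\le1-\rho$ for all $i$, and $a\cdot x+\rho\|a\|_1\le b$ for each row $a\cdot x\le b$ of $A^jx\le b^j$. Lemma~\ref{lem:lp} applies, and the optimum is positive.

Independently draw $x^j$ uniformly from this cube and $t_j$ uniformly from $(0,1)$, for each $j$. Let
\[
  p^\circ=\frac{\sum_jt_j\,(x^j,F_j(x^j))}{\sum_jt_j}\in P.
\]
If an affine function $f$ does not vanish identically on $P$, then $\sum_jt_jf(x^j,F_j(x^j))$ is a nonzero polynomial in the random numbers. Hence $p^\circ$ almost surely avoids any fixed proper affine subspace of $\aff(P)$. In particular, it almost surely lies in the relative interior of $P$.

Let $e=\hat p-p^\circ$ and $\omega(p)=\max\{\tau\in\bbR : p+\tau e\in P\}$. Using \eqref{eqn:ext}, this is an LP with $p$ only on the right-hand side. Write $\tau$ as a difference of two nonnegative variables in group $0$. Then Lemma~\ref{lem:lp} solves the LP at $p=p^\circ$. Its value $\tau^*$ lies in $[0,1)$, since $p^\circ\in P$ and $\hat p\notin P$. The dual solution gives an affine function $f$ with $f(p^\circ)=\tau^*$, and with $f\ge\omega$ wherever the LP is feasible. Since $\omega(p^\circ+\tau e)=\tau^*-\tau$ for all real $\tau$, we must have $f(p^\circ+\tau e)=\tau^*-\tau$.

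We return the inequality $f\ge0$. It is valid because $\omega\ge0$ on $P$. It is violated at $\hat p$, and it is tight at $p^\circ+\tau^*e\in P$. Let $Q$ be the face of $P$ that it defines.

If $\hat p\notin\aff(P)$, then $\tau^*=0$. So $Q$ contains $p^\circ$, and almost surely $Q=P$. If $\hat p\in\aff(P)$, then $Q\ne P$ because $f(\hat p)\neq0$, and $p^\circ\in\aff(Q\cup\{\hat p\})$. For each of the finitely many faces $Q'$ with $\dim Q'\le\dim P-2$, the set $\aff(Q'\cup\{\hat p\})$ is a proper affine subspace of $\aff(P)$. Almost surely $p^\circ$ avoids all of them, and then $Q$ is a facet.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pwl}}\label{app:pwl}
\begin{proof}
For $\theta\in\bbR^\eta$, let $\psi_\theta(t)=\min\{\theta\cdot u : u\in[0,c],\ u(N)=t\}$. The minimum is attained by the \emph{greedy point}, which fills the coordinates in increasing order of $\theta_i$ until their sum is $t$. The function $\sigma_j-\psi_\theta$ is nondecreasing up to $c(\{i:\theta_i\le a_j\})$ and nonincreasing afterwards. Let $t_j$ be the point of $H_j$ nearest to that number. Then
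\begin{equation}\label{eqn:beta-max}
  \max_{u\in D_j}\big(\sigma_j(u(N))-\theta\cdot u\big)=\sigma_j(t_j)-\psi_\theta(t_j).
\end{equation}

We first check that this equals $\beta_j(\theta)$ when $\theta\in\cA^\eta$. In that case $\psi_\theta$ has slope $s_\ell$ on $[\tau_{\ell-1},\tau_\ell]$. Writing $a_j-\theta_i$ as a signed sum of consecutive gaps $\delta_\ell$ gives
\[
  \sigma_j(u(N))-\theta\cdot u=d_j+\sum_{\ell:\,s_\ell<a_j}\delta_\ell\,u(E_\ell)-\sum_{\ell:\,s_\ell\ge a_j}\delta_\ell\,u(N\setminus E_\ell).
\]
At the greedy point for $t_j$, we have $u(E_\ell)=\min\{\tau_\ell,t_j\}$ and $u(N\setminus E_\ell)=(t_j-\tau_\ell)^+$. Let $a_j=s_o$, so that $t_j$ is the point of $H_j$ nearest to $\tau_o$. For $\ell<o$, either $t_j=h_j$ or $t_j\ge\tau_o\ge\tau_\ell$, so $\min\{\tau_\ell,t_j\}=\min\{\tau_\ell,h_j\}$. For $\ell\ge o$, either $t_j=h_{j-1}$ or $t_j\le\tau_o\le\tau_\ell$, so $(t_j-\tau_\ell)^+=(h_{j-1}-\tau_\ell)^+$. This gives \eqref{eqn:beta}. From now on, $\beta_j(\theta)$ denotes \eqref{eqn:beta-max} for every $\theta\in\bbR^\eta$.

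Filling the coordinates in $I$ first, or last, shows that
\begin{equation}\label{eqn:range}
  \max_{u\in D_j}u(I)=\min\{c(I),h_j\},\qquad\min_{u\in D_j}u(I)=\big(h_{j-1}-c(N\setminus I)\big)^+ .
\end{equation}
Thus each of \eqref{eqn:pwl-1}--\eqref{eqn:pwl-4} is valid for $P_\sigma$, and is tight somewhere on every $\Gamma_j\times\{\mathbf e^j\}$.

Conversely, let $(u,y,z)$ satisfy \eqref{eqn:pwl}. We must show that $(u,y)$ lies in the Minkowski sum $\sum_jz_j\Gamma_j$. In terms of support functions, this means that
\[
  \gamma y-\theta\cdot u\le\sum_jz_j\max_{u'\in D_j}\big(\gamma\sigma_j(u'(N))-\theta\cdot u'\big)\qquad\forall\gamma\in\bbR,\ \theta\in\bbR^\eta .
\]
By continuity and scaling it suffices to take $\gamma=\pm1$. Replacing $\sigma$ by $-\sigma$ and $y$ by $-y$ if necessary, we may take $\gamma=1$. So we must show that
\[
  \Phi(\theta)=\theta\cdot u+\sum_j\beta_j(\theta)z_j-y
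\]
is nonnegative on $\bbR^\eta$.

Fix a linear order of the symbols $\theta_1,\dots,\theta_\eta,s_1,\dots,s_m$ that lists the $s_\ell$ in increasing order. Let $R$ be the set of all $\theta$ that weakly respect it. These sets cover $\bbR^\eta$. For each $j$, a single point of $D_j$ attains \eqref{eqn:beta-max} for all $\theta\in R$: fill the coordinates in the chosen order, up to the point of $H_j$ nearest to $c(\{i:\theta_i\text{ precedes }a_j\})$. Hence $\Phi$ is affine on $R$.

The polyhedron $R$ is a product of simplices $\{s_\ell\le\theta_{i_1}\le\dots\le\theta_{i_t}\le s_{\ell+1}\}$ and of at most two similar chains that are unbounded on one side. Its vertices therefore lie in $\cA^\eta$, and its extreme rays have the form $\pm\mathbf 1_I$. At the vertices, $\Phi\ge0$ by \eqref{eqn:pwl-1}. Along a ray of $R$, the slope of $\Phi$ equals its asymptotic slope. For $-\mathbf 1_I$ and $\mathbf 1_I$, these slopes are
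\[
  \sum_jz_j\max_{u'\in D_j}u'(I)-u(I)\qquad\text{and}\qquad u(I)-\sum_jz_j\min_{u'\in D_j}u'(I).
\]
Both are nonnegative by \eqref{eqn:range}, \eqref{eqn:pwl-3}, and \eqref{eqn:pwl-4}. Hence $\Phi\ge0$ on $R$.\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:facets}}\label{app:facets}
\begin{proof}
For nonempty polytopes $Q_j\subseteq\Gamma_j$, $j\in J$, the convex hull of the sets $Q_j\times\{\mathbf e^j\}$ has dimension $|J|-1+\dim\sum_{j\in J}\lin(Q_j)$. Each $\lin(\Gamma_j)$ is the hyperplane $y=a_ju(N)$ in $\bbR^{\eta+1}$. This gives $\dim P_\sigma=\eta+k$, and it proves (d).

Now take an inequality from \eqref{eqn:pwl-1}--\eqref{eqn:pwl-4}, and let $Q_j\neq\emptyset$ be the face of $\Gamma_j$ on which it is tight. The inequality is facet-defining exactly when $W=\sum_j\lin(Q_j)$ has dimension $\eta$.

(a) Here $W$ lies in the hyperplane $y=\theta\cdot u$, so we may ignore the coordinate $y$. Let $N_\ell=\{i:\theta_i=s_\ell\}$. The face $Q_j$ consists of the $u\in D_j$ for which $t=u(N)$ maximizes $\sigma_j-\psi_\theta$ over $H_j$ and $\theta\cdot u=\psi_\theta(t)$. The last condition says that the classes $N_1,N_2,\dots$ are filled in order, so that $t$ determines every sum $u(N_\ell)$.

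Let $a_j=s_o$. The function $\sigma_j-\psi_\theta$ is strictly increasing up to $\tau_{o-1}$, constant on $[\tau_{o-1},\tau_o]$, and strictly decreasing afterwards. If $H_j\cap[\tau_{o-1},\tau_o]$ has positive length, then $\lin(Q_j)$ is the coordinate subspace $\bbR^{N_o}$. Otherwise the maximizer $t$ is unique, and all sums $u(N_\ell)$ are constant on $Q_j$.

If the stated condition holds, then $W$ contains $\bbR^{N_\ell}$ for every $\ell$, so $\dim W=\eta$. If it fails for some $\ell$ with $N_\ell\ne\emptyset$, then $u(N_\ell)$ is constant on each $Q_j$, so $\dim W<\eta$.

(b) If $h_j\le c(I)$, then $Q_j$ is given by $u(I)=h_j$ and $u=0$ off $I$, and $y$ is constant on it. It is a single point when $h_j=c(I)$. When $h_j<c(I)$,
\[
  \lin(Q_j)=\{(u,0) : u(I)=0,\ u=0\text{ off }I\}.
\]
These pieces contribute a space of dimension $|I|-1$ if $h_1<c(I)$, and of dimension $0$ otherwise.

If $h_j>c(I)$, then $Q_j$ is given by $u=c$ on $I$, and
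\[
  \lin(Q_j)=\{(u,a_ju(N)) : u=0\text{ on }I\}.
\]
These pieces contribute a space of dimension $\eta-|I|+1$ if they have two distinct slopes, and of dimension at most $\eta-|I|$ otherwise. The two contributions intersect only in $0$, so $\dim W=\eta$ exactly under the stated condition.

(c) Apply (b) after the reflection $u\mapsto c-u$, which reverses the order of the pieces and exchanges \eqref{eqn:pwl-3} with \eqref{eqn:pwl-4}.\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
\begin{proof}
Ben-Or~\cite{BenOr} proved that an algebraic computation tree deciding a subset of $\bbR^\eta$ with $\mathcal N$ connected components has depth at least $C_1\log\mathcal N-C_2\eta$, for absolute constants $C_1,C_2>0$.

Fix $z_j=1/k$ for all $j$ and $y=\frac1k\sum_j\sigma_j(h_j)$. Let $Q$ be the set of $u$ with $(u,y,z)\in P_\sigma$ and $u(N)=\frac1k\sum_jh_j$. The last equation forces the point used from each $D_j$ to have sum $h_j$. Hence
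\[
  Q=\frac1k\sum_{j=1}^k\{u\in[0,1]^\eta : u(N)=h_j\}.
\]
A linear objective with distinct coefficients is maximized over the $j$th summand at the indicator vector of its $h_j$ largest coefficients. So the vertices of $Q$ are the vectors in which each of the values $\frac1k,\frac2k,\dots,1$ occurs exactly $\eta/k$ times. There are $\eta!/((\eta/k)!)^k\ge(k/\mathrm e)^\eta$ of them.

These vertices lie on one sphere about the origin. By strict convexity of the ball, they are the only points of $Q$ on that sphere. A tree of depth $T$ for $P_\sigma$ thus yields a tree of depth $T+O(\eta)$ for this finite set. It follows that $T\ge C_1\eta\log k-O(\eta)$.

We also have $T=\Omega(\eta)$. At a vertex of $Q$, at least $\eta/2$ coordinates are below $1$. Raising any one of them violates \eqref{eqn:pwl-3} for $I=N$, so the tree must read them all. The two bounds together give $T=\Omega(\eta\log k)$.\qed
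\end{proof}

\end{document}
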